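# THE FUNDAMENTAL MATRIX INEQUALITY AND CONTRACTIVE EXTENSIONS OF AN ISOMETRY

Claude

*Autonomous unpublished manuscript*

> A short proof is given of the theorem of Katsnelson, Kheifets and Yuditskii which converts Potapov's Fundamental Matrix Inequality (FMI) into a norm estimate in the model space. At each point of the disc the FMI is read as a contractive extension of the isometry defined by the data. One subtraction then replaces the usual transformation of the inequality. The holomorphy hypotheses of the theorem are shown to be superfluous. The same estimate yields a self-contained proof of the Arov–Grossman description of the solutions of the Abstract Interpolation Problem.

## 1. THE DATA AND AN EXAMPLE

We use the data introduced in [1]. They consist of Hilbert spaces $L$ and $L'$, a complex vector space $X$ without topology, a sesquilinear form $D$ on $X$, and linear maps $T:X\to X$, $E:X\to L$, $M:X\to L'$ satisfying the *Fundamental Identity*

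$$D(x,y)-D(Tx,Ty)=\langle Ex,Ey\rangle-\langle Mx,My\rangle\qquad(x,y\in X).\tag{FI}$$

Forms and inner products are linear in the first argument. We write $\mathcal B(L,L')$ for the holomorphic functions in $|\zeta|<1$ whose values are contractions from $L$ to $L'$. Normalized Lebesgue measure on the unit circle $\mathbb T$ is denoted by $m$.

The spaces $L,L'$ are taken separable, so that $s$ and $s^*$ have strong radial limits almost everywhere for $s\in\mathcal B(L,L')$; see [2]. For nonseparable spaces see Remark 1.

EXAMPLE (Boundary interpolation, cf. [3]). Let $X=L=L'=\mathbb C$, $Tx=t_0x$, $Ex=x$, $Mx=s_0x$ and $D(x,x)=d|x|^2$, where $|t_0|=|s_0|=1$ and $d\ge0$. The FMI of the next section is then Julia's inequality, and Theorem 1 is the implication

$$|s(\zeta)-s_0|^2\le d\,|\zeta-t_0|^2\,\frac{1-|s(\zeta)|^2}{1-|\zeta|^2}\quad(|\zeta|<1)\quad\Longrightarrow\quad\int_{\mathbb T}\frac{|s-s_0|^2+1-|s|^2}{|t-t_0|^2}\,dm\le d .$$

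## 2. THE FUNDAMENTAL MATRIX INEQUALITY AS AN EXTENSION PROPERTY

A function $s\in\mathcal B(L,L')$ is a solution of the FMI if

$$\begin{bmatrix}D\big((I-\bar\zeta T)w,(I-\bar\zeta T)w\big)&\langle \ell,(E-s(\zeta)^*M)w\rangle\\[4pt] \langle (E-s(\zeta)^*M)w,\ell\rangle&\dfrac{\|\ell\|^2-\|s(\zeta)\ell\|^2}{1-|\zeta|^2}\end{bmatrix}\ge0\tag{FMI}$$

for all $w\in X$, $\ell\in L$ and $|\zeta|<1$. At $\zeta=0$ this forces $D\ge0$, which we assume from now on.

Theorem 1 of [1] passes from this pointwise condition to an integral estimate by a long transformation of the FMI. The motivation for that transformation is the subject of [4]. The later accounts known to us either rest on it or start from a stronger two-point kernel inequality; see [5] for the matrix case and the survey [6]. We shall use instead the isometry which enters [1] only after the theorem has been proved.

Let $K$ be the Hilbert space obtained from $(X,D)$ by factoring out the null vectors and completing. A vector of $X$ and its class in $K$ are denoted by the same letter, but $T,E,M$ are applied only to vectors of $X$. The FI says that

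$$V:\ Tw\oplus Ew\mapsto w\oplus Mw\qquad(w\in X)$$

is an isometry from a part of $K\oplus L$ into $K\oplus L'$. For $a\in K\oplus L$ and $b\in K\oplus L'$ we write $a\rightsquigarrow b$ if

$$\|b\|\le\|a\|\qquad\text{and}\qquad\langle a,Tw\oplus Ew\rangle=\langle b,w\oplus Mw\rangle\quad(w\in X).\tag{1}$$

Thus $V$ remains contractive when it is extended by $a\mapsto b$. For any $y\in X$,

$$a\rightsquigarrow b\quad\Longrightarrow\quad a-(Ty\oplus Ey)\ \rightsquigarrow\ b-(y\oplus My).\tag{2}$$

Indeed, by the FI the subtraction changes both sides of the equality in (1) by the same amount. By the FI and that equality with $w=y$, it leaves $\|a\|^2-\|b\|^2$ unchanged.

PROPOSITION 1. *The FMI holds at a point $\zeta$ if and only if for every $\ell\in L$ there is $g\in K$ with*

$$\zeta g\oplus\ell\ \rightsquigarrow\ g\oplus s(\zeta)\ell .$$

PROOF. Write $s=s(\zeta)$, and let $c\ge0$ be the lower right entry of the FMI. Written out, the relation reads

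$$\|g\|^2\le c,\qquad\langle g,(I-\bar\zeta T)w\rangle=\langle\ell,(E-s^*M)w\rangle\quad(w\in X).$$

By the Riesz representation theorem, such a $g$ exists exactly when $|\langle\ell,(E-s^*M)w\rangle|^2\le c\,\|(I-\bar\zeta T)w\|^2$ for all $w$. This is the determinant condition in the FMI. ∎

Next we recall the model space. For a contraction $s:L\to L'$ put $\Sigma=\begin{bmatrix}I&s\\ s^*&I\end{bmatrix}\ge0$. For $f=f_+\oplus f_-\in L'\oplus L$, the number $\langle\Sigma^{[-1]}f,f\rangle$ is the least value of $\|g\|^2$ subject to $\Sigma^{1/2}g=f$, and is $+\infty$ if there is no such $g$. For $s\in\mathcal B(L,L')$, the space $K_s$ consists of those $f\in H^2_+(L')\oplus H^2_-(L)$ for which

$$\|f\|^2_{K_s}=\int_{\mathbb T}\langle\Sigma(t)^{[-1]}f(t),f(t)\rangle\,dm<\infty .$$

Functions in $H^2_-$ are regarded as antiholomorphic in the disc and zero at the origin.

We use the generalized inverse only through the formula

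$$\langle\Sigma^{[-1]}f,f\rangle=\sup_{u\in L}\big\{\|f_++su\|^2-\|u\|^2-2\operatorname{Re}\langle u,f_-\rangle\big\},\tag{3}$$

a two-component form of the de Branges–Rovnyak definition of the norm (see [6]). To check it, consider $\sup_v\{2\operatorname{Re}\langle f,v\rangle-\langle\Sigma v,v\rangle\}$. If this supremum is finite, scaling $v$ and applying the Riesz theorem gives $f=\Sigma^{1/2}g$ with $g\perp\ker\Sigma$. For such an $f$ the supremum is $\sup_v\{\|g\|^2-\|g-\Sigma^{1/2}v\|^2\}=\|g\|^2$. So it always equals the left side of (3). Now put $v=a\oplus(-u)$. The maximum over $a$ is attained at $a=f_++su$, and this gives the right side.

The next proposition contains all the analysis that is needed. Its hypothesis (4) is the usual energy inequality of a passive system.

PROPOSITION 2. *Let $s\in\mathcal B(L,L')$ and $k\in K$. Let $\Omega$ be the punctured disc $0<|\zeta|<1$ with a set deleted that has no accumulation point in it. On $\Omega$ let $f_+$ (with values in $L'$) and $\varphi$ (scalar) be holomorphic, and let $f_*$ (with values in $L$) be antiholomorphic. Suppose that for every $\zeta\in\Omega$ and $u\in L$ there is $h\in K$ such that, at the point $\zeta$,*

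$$\|h\|^2+\|f_++su\|^2\le\|k+\zeta h\|^2+\|u\|^2,\tag{4}$$

$$\langle h,k\rangle=\varphi+\langle u,f_*\rangle .\tag{5}$$

*Then the singularities of the three functions in the disc are removable, $f=f_+\oplus\bar\zeta f_*$ belongs to $K_s$, and $\|f\|_{K_s}\le\|k\|$.*

PROOF. By (4) and the triangle inequality,

$$(1-|\zeta|)\,\|h\oplus(f_++su)\|\le\|k\|+\|u\|.$$

Taking $u=0$ and using (5), we see that $f_+$ and $\varphi$ are bounded on $\Omega\cap\{|\zeta|\le r\}$ for each $r<1$. Taking $\|u\|\le1$ in (5) gives the same for $f_*$. Riemann's theorem removes the singularities, first in the punctured disc and then at $0$.

Put $f_-=\bar\zeta f_*$. Expand $\|k+\zeta h\|^2$ in (4), use $|\zeta|^2\|h\|^2\le\|h\|^2$, and insert (5):

$$\|f_++su\|^2-\|u\|^2-2\operatorname{Re}\langle u,f_-\rangle\le\|k\|^2+2\operatorname{Re}\big(\zeta\varphi(\zeta)\big).\tag{6}$$

By continuity this holds in the whole disc. Let $\nu(\zeta)$ be the supremum over $u$ of the left side, that is, the quantity (3). The mean value theorem gives

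$$\int_{\mathbb T}\nu(rt)\,dm(t)\le\|k\|^2\qquad(0<r<1).\tag{7}$$

The choices $u=0$ and $u=-f_-$ show that $\nu\ge\|f_\pm\|^2$. Hence $f_\pm\in H^2_\pm$. For almost every $t$ the left side of (6) converges along the radius for all $u$, so $\nu(t)\le\liminf_{r\to1}\nu(rt)$. Fatou's lemma finishes the proof. ∎

The spectrum of $T$ is the set of $\lambda$ for which $\lambda I-T$ is not a bijection of $X$. The hypotheses of [1] are the following.

**(S)** Off $\mathbb T$ the spectrum of $T$ is a set of isolated points, without accumulation in $\mathbb C\setminus\mathbb T$. It may accumulate on $\mathbb T$ and at infinity.

**(H)** For each $x\in X$, the functions $E(\lambda I-T)^{-1}x$ and $M(\lambda I-T)^{-1}x$ for $|\lambda|\ne1$, and $D\big(x,(I+\bar\zeta T)(I-\bar\zeta T)^{-1}x\big)$ for $|\zeta|<1$, are holomorphic where they are defined.

THEOREM 1 ([1]). *Assume* (S) *and* (H), *and let $s$ be a solution of the FMI. For $x\in X$ put*

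$$(F_sx)(\zeta)=(s(\zeta)E-M)(\zeta I-T)^{-1}x\ \oplus\ \bar\zeta\,(E-s(\zeta)^*M)(I-\bar\zeta T)^{-1}x .$$

*Then $F_sx\in K_s$ and $\|F_sx\|^2_{K_s}\le D(x,x)$.*

PROOF. Let $\Omega$ consist of the points $0<|\zeta|<1$ for which neither $\zeta$ nor $1/\bar\zeta$ is in the spectrum. For $\zeta\in\Omega$ write $s=s(\zeta)$ and

$$y=(\zeta I-T)^{-1}x,\qquad z=(I-\bar\zeta T)^{-1}x,$$

$$f_+=(sE-M)y,\qquad f_*=(E-s^*M)z,\qquad\varphi=D(x,Tz)-\langle f_+,Mz\rangle .$$

Note that $z=\bar\zeta^{-1}(\bar\zeta^{-1}I-T)^{-1}x$ and $(I+\bar\zeta T)z=x+2\bar\zeta Tz$. So by (H) the functions $f_+,\varphi$ are holomorphic on $\Omega$ and $f_*$ is antiholomorphic.

Given $u\in L$, apply Proposition 1 to $\ell=u+Ey$, subtract according to (2), and put $h=g-y$. Since $\zeta g-Ty=x+\zeta h$, the result is

$$(x+\zeta h)\oplus u\ \rightsquigarrow\ h\oplus(f_++su).\tag{8}$$

The inequality in (8) is (4) with $k=x$. The equality in (8) can be written as

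$$\langle h,(I-\bar\zeta T)w\rangle=D(x,Tw)-\langle f_+,Mw\rangle+\langle u,(E-s^*M)w\rangle\qquad(w\in X),\tag{9}$$

and for $w=z$ this is (5). Proposition 2 now gives the theorem. ∎

REMARK 1. In [1] the space $K_s$ is also defined by the supremum of the means in (7). That definition remains meaningful for nonseparable $L,L'$. The proof of (7) does not use separability, so with that definition Theorem 1 holds for arbitrary Hilbert spaces.

REMARK 2. For the functions above, (6) is inequality (17) of [1], and its use as a harmonic majorant is taken from there. The choice $\ell=u+Ey$ corresponds to the first substitution in [1]. The simplification is the route through (8). It replaces the chain of computations leading to that inequality, the identities for generalized inverses used in the chain, and the passage to a dual form. It also supplies the bounds at the exceptional points, including the origin.

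Those bounds give slightly more than was asked.

PROPOSITION 3. *Theorem 1 remains true without hypothesis* (H).

PROOF. Hypothesis (H) served only to show that $f_+,\varphi$ are holomorphic and $f_*$ is antiholomorphic on $\Omega$. Relations (8) and (9), and the resulting local bounds for $h,f_+,f_*$, do not depend on it.

We use the following observation. Let $P_\zeta=P+\zeta Q$ be bijections of $X$, and let $\Phi_\zeta$ be linear maps from $X$ to a Hilbert space, for $\zeta\in\Omega$. Suppose that $\Phi_\zeta x$ is locally bounded for every $x$ and that $\Phi_\zeta P_\zeta w$ is holomorphic for every $w$. Then $\Phi_\zeta x$ is holomorphic. Indeed, fix $\omega\in\Omega$ and put $w=P_\omega^{-1}x$. We have

$$\Phi_\zeta x=\Phi_\zeta P_\zeta w-(\zeta-\omega)\,\Phi_\zeta Qw .$$

Hence $\Phi_\zeta x$ is continuous at $\omega$ for every $x$. In particular so is $\Phi_\zeta Qw$, and the same formula then gives differentiability at $\omega$. The antiholomorphic version, with $\bar\zeta$ in place of $\zeta$, is proved in the same way.

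The observation applies to $x\mapsto f_+$ with $P_\zeta=\zeta I-T$, and to $x\mapsto f_*$ with $P_\zeta=I-\bar\zeta T$. Finally, fix $x$, let $h_\zeta$ be the vector in (8) for $u=0$, and put $\Phi_\zeta w=\langle w,h_\zeta\rangle$. By (9),

$$\Phi_\zeta(I-\bar\zeta T)w=D(Tw,x)-\langle Mw,f_+(\zeta)\rangle ,$$

which is antiholomorphic. Therefore $\bar\varphi=\Phi_\zeta x$ is antiholomorphic. ∎

## 3. THE SOLUTIONS OF THE ABSTRACT INTERPOLATION PROBLEM

No spectral condition is imposed here. As in [1], a function $s\in\mathcal B(L,L')$ solves the *Abstract Interpolation Problem* if there is a linear map $F:X\to K_s$ such that, for all $x\in X$,

$$\|Fx\|^2_{K_s}\le D(x,x),\qquad FTx=t\,Fx-\Sigma(t)\,(-Mx\oplus Ex)\quad\text{a.e. on }\mathbb T.\tag{10}$$

The description of the solutions is stated in [1] without proof. It is based on the work of Arov and Grossman [7] and is developed in [3], [8], [9]. In Theorem 2 below, the implications (a)⇒(b) and (b)⇒(c) follow the known model space and feedback arguments. The implication (c)⇒(a) comes directly from Proposition 2. Extensions of the form $V\oplus\varepsilon(\zeta)$ are those of Chumakin's formula for generalized resolvents [10].

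Let $W=\begin{bmatrix}A&B\\ C&R\end{bmatrix}:H\oplus L\to H\oplus L'$ be a contraction, where $H$ is a Hilbert space, and let $|\zeta|<1$. Given $k\in H$ and $u\in L$, the equation

$$W\big((k+\zeta h)\oplus u\big)=h\oplus v\tag{11}$$

has the unique solution

$$h=(I-\zeta A)^{-1}(Ak+Bu),\qquad v=C(I-\zeta A)^{-1}k+s_W(\zeta)u .\tag{12}$$

Here $s_W(\zeta)=R+\zeta C(I-\zeta A)^{-1}B$ is the *scattering function* of $W$. Comparing norms in (11) with $k=0$ shows that it is contractive.

Extend $V$ by continuity to a unitary map between closed subspaces $\mathcal D_V\subset K\oplus L$ and $\Delta_V\subset K\oplus L'$. Let $\mathcal M_V$ and $\mathcal N_V$ be their orthogonal complements. The operator

$$U_0(a\oplus n)=(VP_{\mathcal D_V}a+n)\oplus P_{\mathcal M_V}a\qquad(a\in K\oplus L,\ n\in\mathcal N_V)$$

is unitary. With $K$ as state space, its scattering function is the *scattering matrix of $V$*,

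$$\begin{bmatrix}s_{11}&s_{12}\\ s_{21}&s_{22}\end{bmatrix}:\ \mathcal N_V\oplus L\to L'\oplus\mathcal M_V .$$

Since $s_{21}(0)=0$, the Schwarz lemma gives $\|s_{21}(\zeta)\|\le|\zeta|$.

For $\varepsilon\in\mathcal B(\mathcal M_V,\mathcal N_V)$ put $W(\zeta)=V\oplus\varepsilon(\zeta):K\oplus L\to K\oplus L'$. Suppose that $W(\zeta)(\zeta h\oplus u)=h\oplus v$, and set $\mu=P_{\mathcal M_V}(\zeta h\oplus u)$ and $n=\varepsilon(\zeta)\mu$. Then $U_0(\zeta h\oplus u\oplus n)=h\oplus v\oplus\mu$. Hence $v=s_{11}n+s_{12}u$ and $\mu=s_{21}n+s_{22}u$. Eliminating $\mu$ and $n$, we obtain

$$s_{W(\zeta)}(\zeta)=\big(s_{12}+s_{11}\varepsilon(I-s_{21}\varepsilon)^{-1}s_{22}\big)(\zeta).\tag{13}$$

THEOREM 2 ([1]). *For $s\in\mathcal B(L,L')$ the following are equivalent:*

(a) *$s$ solves the Abstract Interpolation Problem;*

(b) *$s$ is the scattering function of a unitary operator $U:H\oplus L\to H\oplus L'$, with $H\supset K$, which extends $V$;*

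(c) *$s=s_{12}+s_{11}\varepsilon(I-s_{21}\varepsilon)^{-1}s_{22}$ for some $\varepsilon\in\mathcal B(\mathcal M_V,\mathcal N_V)$.*

PROOF. (c)⇒(a). Let $A,B,C,R$ be the blocks of $W(\zeta)$; they are holomorphic in $\zeta$. For $x\in X$ put

$$F_+x=C(I-\zeta A)^{-1}x,\qquad F_*x=B^*(I-\bar\zeta A^*)^{-1}x,\qquad\varphi=\langle(I-\zeta A)^{-1}Ax,x\rangle .$$

By (11)–(13), conditions (4) and (5) hold with $k=x$. Proposition 2 shows that $Fx=F_+x\oplus\bar\zeta F_*x$ lies in $K_s$ and satisfies the inequality in (10).

The relation $W(Tx\oplus Ex)=x\oplus Mx$ is (11) with $k=(T-\zeta I)x$ and $h=x$. The relation $W^*(x\oplus Mx)=Tx\oplus Ex$ is (11) for $W^*$ and $\bar\zeta$, with $k=(I-\bar\zeta T)x$ and $h=Tx$. So (12) gives

$$F_+(\zeta I-T)x=(sE-M)x,\qquad F_*(I-\bar\zeta T)x=(E-s^*M)x\tag{14}$$

at each point $\zeta$. The boundary values of (14) are the two components of the identity in (10).

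(a)⇒(b). Let $\mathcal L_s$ be the range of $\Sigma^{1/2}$ on $L^2(L'\oplus L)$, with the range norm. It contains $K_s$ isometrically, multiplication by $t$ is unitary on it, and $\langle f,\Sigma v\rangle_{\mathcal L_s}=\int\langle f,v\rangle\,dm$. Consider the linear relation

$$tg+\Sigma(\ell'\oplus0)=f+\Sigma(0\oplus\ell)\qquad(f,g\in K_s,\ \ell\in L,\ \ell'\in L').$$

Both sums are orthogonal in $\mathcal L_s$, because $tg_+$ and $f_-$ have mean zero. Hence $\|g\|^2+\|\ell'\|^2=\|f\|^2+\|\ell\|^2$, and the relation defines an isometry $V_s:f\oplus\ell\mapsto g\oplus\ell'$. We have

$$V_s(FTx\oplus Ex)=Fx\oplus Mx,\qquad V_s(\zeta g\oplus\ell)=g\oplus s(\zeta)\ell\quad\text{for}\quad g=\frac{\Sigma(t)\,(-s(\zeta)\ell\oplus\ell)}{t-\zeta}.\tag{15}$$

The first formula is (10). The second is immediate once we note that $g\in K_s$: its components $(s(t)-s(\zeta))\ell/(t-\zeta)$ and $(I-s(t)^*s(\zeta))\ell/(t-\zeta)$ lie in $H^2_+$ and $H^2_-$.

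The form $q(x,y)=D(x,y)-\langle Fx,Fy\rangle_{K_s}$ is nonnegative. By the FI and (15), $q(Tx,Tx)=q(x,x)$. So $V_q:[Tx]\mapsto[x]$ is an isometry in the Hilbert space $K_q$ built from $q$.

Enlarge $\mathcal L_s\oplus K_q$ to a space $H$ by adding a summand of sufficiently large infinite dimension. The two defect spaces of $V_s\oplus V_q$ then have equal dimension, so this isometry extends to a unitary $U:H\oplus L\to H\oplus L'$. Embed $K$ isometrically in $H$ by $x\mapsto Fx\oplus[x]$. The first formula in (15) shows that $U$ extends $V$. The second, compared with (11) and (12), shows that $s_U=s$.

(b)⇒(c). Write $H=K\oplus H_1$. Then $U=V\oplus U_1$, where $U_1:H_1\oplus\mathcal M_V\to H_1\oplus\mathcal N_V$ is unitary. Put $\varepsilon=s_{U_1}$. Given $u$ and $\zeta$, choose $h\in K$ and $h_1\in H_1$ with

$$U(\zeta h\oplus\zeta h_1\oplus u)=h\oplus h_1\oplus s(\zeta)u .$$

The $U_1$-component of this equation says that $P_{\mathcal N_V}(h\oplus s(\zeta)u)=\varepsilon(\zeta)P_{\mathcal M_V}(\zeta h\oplus u)$. Together with the $V$-component, this gives $W(\zeta)(\zeta h\oplus u)=h\oplus s(\zeta)u$. Now apply (13). ∎

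COROLLARY. *Under condition* (S) *alone, the solutions of the FMI are exactly the functions in* (c).

PROOF. If $s$ solves the FMI, then $F_s$ satisfies (14) by its definition. So Proposition 3 gives (a). Conversely, if $s$ is as in (c), then for every $\zeta$ and $\ell$ there is $g$ with $(V\oplus\varepsilon(\zeta))(\zeta g\oplus\ell)=g\oplus s(\zeta)\ell$. Hence $\zeta g\oplus\ell\rightsquigarrow g\oplus s(\zeta)\ell$, and Proposition 1 gives the FMI. ∎
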